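\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{pro}[df]{Proposition}
\newtheorem{rema}[df]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Joint spectra of Lie algebras of operators]{Joint spectra of non-solvable and of infinite dimensional Lie algebras of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectral theory of Boasso and Larotonda concerns Lie algebras of operators that are solvable and finite dimensional. We remove each hypothesis in turn. For every finite dimensional Lie algebra the spectrum is compact, non-empty and has the projection property for subideals, and we compute its convex hull. For solvable Lie algebras of arbitrary dimension we prove a spectral radius formula, which gives the projection property for all subalgebras, up to polynomial hulls, and the quasinilpotence of all commutators. The formula can fail on the norm closure of the algebra generated.
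\end{abstract}
\maketitle

\section{Introduction}

Let $a=(a_1,\dots,a_n)$ be commuting bounded operators on a complex Banach space $E\neq0$. Their Taylor joint spectrum \cite{T} consists of the points $\lambda\in\C^n$ at which the Koszul complex of $a-\lambda$ is not exact. This complex computes the homology of an abelian Lie algebra. Boasso and Larotonda \cite{BL} used Lie algebra homology to attach a set of characters $Sp(L,E)$ to each finite dimensional solvable Lie algebra $L$ acting on $E$. Their main theorem says that $Sp(L,E)$ is compact and non-empty, and that it projects onto $Sp(I,E)$ for each ideal $I$; Ott \cite{O} filled a gap in the proof. It follows that the operators in $L^2=[L,L]$ are quasinilpotent.

The theory has since been developed in several directions. The nilpotent case is due independently to Fainshtein \cite{F}. Boasso \cite{Bo1} bounded $Sp(L,E)$ from above in terms of the roots of $L$. Belti\c t\u a defined a variant which projects onto all subalgebras \cite{Be1}, and proved that $Sp(L,E)$ itself does so only if $L$ is nilpotent \cite{Be2}. Bilich \cite{Bi} extended the definition of $Sp(L,E)$ to all finite dimensional $L$, and studied it for finite dimensional modules and for semisimple algebras.

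In infinite dimension, the spectrum was extended to sums of finite dimensional solvable ideals in \cite{Bo2}, and Dosiev studied spectra of Banach Lie algebras, including their non-emptiness in the solvable case \cite{D1,D2}. A theorem going back to Turovskii \cite{Tu} says that the Banach algebra generated by a nilpotent, or by a finite dimensional solvable, Lie algebra is commutative modulo its radical; see \cite[Theorem 5.31]{ST}. For joint spectral radius formulas in the finite dimensional solvable case see \cite{D3}.

In section 3 we remove solvability. For every finite dimensional $L$, the set $Sp(L,E)$ is compact, non-empty, and has the projection property for subideals. We also obtain an exact formula for its convex hull. The formula shows that for solvable $L$, whatever $E$ may be, the projection property holds for a subalgebra \emph{if and only if} that subalgebra is a subideal.

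In section 4, which contains our principal result, we remove the restriction on the dimension. The homological spectrum may then be unbounded, and we use instead the compact set $\Delta(L,E)$ of characters of the closed algebra generated by $L$. For commuting tuples it is the polynomial hull of the Taylor spectrum. We prove that for \emph{every} solvable Lie algebra $L$ of bounded operators, all $x_1,\dots,x_k\in L$ and every noncommutative polynomial $p$, the spectral radius is given by
$$
r\bigl(p(x_1,\dots,x_k)\bigr)=\max_{f\in\Delta(L,E)}\bigl|p(f(x_1),\dots,f(x_k))\bigr|.
$$
The same holds for joint spectral radii of finite sets. Hence, up to polynomial hulls, $\Delta(L,E)$ has the projection property for all subalgebras and the spectral mapping property, and $L^2$ consists of quasinilpotent operators. The usual tools, Lie's theorem and Schur's lemma, are replaced by the subexponential growth of solvable Lie algebras.

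Section 5 gives consequences and shows that two natural strengthenings are false, already when $L^2$ is abelian. The hulls cannot be omitted, and the closed algebra generated by $L$ need not be commutative modulo its radical.

\section{The joint spectra}

Throughout, $E$ is a non-zero complex Banach space, $\mathcal L(E)$ is its algebra of bounded operators, and $\sigma(x)$ is the spectrum of $x$. Modules are left modules. A character of $L$ is a linear functional $f$ with $f(L^2)=0$. It defines a one dimensional module $\C(f)$, and we put $E_f=E\otimes\C(-f)$.

Let $L$ be a finite dimensional complex Lie algebra acting on $E$ by bounded operators, with radical $R$ and Levi subalgebra $\mathfrak s$. Restriction identifies the characters of $L$ with the functionals on $R$ that vanish on $[L,R]$. Each simple finite dimensional $L$-module is uniquely of the form $V\otimes\C(f)$, with $V$ a simple $L/R$-module and $f$ a character. We give the set $\widehat L$ of their isomorphism classes the topology which is discrete in $V$ and Euclidean in $f$.

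\begin{df}[\cite{BL,Bi}]
$Sp(L,E)=\{S\in\widehat L: H_*(L,E\otimes S^*)\ne0\}$.
\end{df}

For solvable $L$ this is the set of characters considered in \cite{BL}; the convention of right actions used there only changes the sign of the differential. If $K$ is a subalgebra and $\Sigma\subseteq\widehat L$, then $\Sigma|_K$ denotes the set of composition factors of the $K$-modules $S|_K$, $S\in\Sigma$. We call $K$ a \emph{subideal} if it is joined to $L$ by a finite chain of subalgebras, each an ideal of the next.

We use three standard facts about the complex $M\otimes\wedge L$ which computes $H_*(L,M)$; see \cite{HS}.
\begin{enumerate}
\item[(H1)] Each $x\in L$ acts on $M\otimes\wedge L$ by a chain map homotopic to zero. So if this map is invertible, then $H_*(L,M)=0$.
\item[(H2)] If $I$ is an ideal and $L=I\oplus\C x$, then $H_*(L,M)=0$ if and only if $x$ acts bijectively on $H_*(I,M)$.
\item[(H3)] There are spectral sequences converging to $H_*(L,M)$, with second term $H_p(L/I,H_q(I,M))$ for an ideal $I$, and with first term $H_q(K,M\otimes\wedge^p(L/K))$ for a subalgebra $K$.
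\end{enumerate}
Note also that if $W$ is a finite dimensional module, then the spectrum of $x$ on $E\otimes W$ is $\sigma(x)+\sigma(x|_W)$, as one sees by triangularizing $x|_W$.

\begin{pro}\label{levi}
The $L/R$-module $H_*(R,E_f)$ is a direct sum of simple finite dimensional modules, taken from a finite list which is independent of $f$. Moreover, $V\otimes\C(f)\in Sp(L,E)$ if and only if $V$ occurs in this sum.
\end{pro}
\begin{proof}
A Banach module over a semisimple Lie algebra is the union of its finite dimensional submodules \cite[\S30, Corollary 5]{BS}. So the $\mathfrak s$-module $E_f\otimes\wedge R$, which does not depend on $f$, is a direct sum of simple finite dimensional modules. Their highest weights are bounded, since $\mathfrak s$ acts by bounded operators. The first assertion follows by passing to a subquotient.

Apply (H3) to the ideal $R$. The second term is $H_p(\mathfrak s,H_q(R,E_f)\otimes V^*)$. By Whitehead's theorem it vanishes for all $p$ if $V$ does not occur in $H_q(R,E_f)$. If $V$ occurs, and $q$ is the least degree in which it does, then the term in position $(0,q)$ is non-zero and survives.
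\end{proof}

The following example shows why a different definition is needed in infinite dimension. Let $E=\C\oplus F$ with $\dim F=\infty$, let $x$ be the projection onto $F$, and let $I\cong F$ consist of the operators $(z,v)\mapsto(0,zw)$, $w\in F$. Then $L=\C x\oplus I$ is solvable. For $p\ge2$, the part of $E\otimes\wedge I$ on which $x$ has eigenvalue $p$ is the complex $\wedge^pF\to F\otimes\wedge^{p-1}F$, whose map is not onto. By (H2), $H_*(L,E_f)\ne0$ when $f(x)=p$ and $f(I)=0$. So the homological spectrum is unbounded.

For any Lie subalgebra $L\subseteq\mathcal L(E)$, let $A(L)$ be the unital algebra that it generates. We give the algebraic dual $L^*$ the topology of pointwise convergence.

\begin{df}
$\Delta(L,E)$ is the set of restrictions to $L$ of the non-zero multiplicative linear functionals on the norm closure of $A(L)$.
\end{df}

Thus $f\in\Delta(L,E)$ if and only if
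$$
|p(f(x_1),\dots,f(x_k))|\le\|p(x_1,\dots,x_k)\|
$$
for all $x_i\in L$ and all noncommutative polynomials $p$. We denote the extension of $f$ to $A(L)$ by the same letter. The polynomial hull $\Sigma^\wedge$ of a compact set $\Sigma\subseteq L^*$ is taken with respect to the polynomials in the functions $f\mapsto f(x)$, $x\in L$. The displayed description shows that $\Delta(L,E)$ is compact and equal to its own hull.

\section{Fundamental properties in finite dimension}

In this section $L$ is an arbitrary finite dimensional Lie algebra acting on $E$.

\begin{thm}\label{compact}
$Sp(L,E)$ is compact.
\end{thm}
\begin{proof}
Let $V\otimes\C(f)\in Sp(L,E)$. By Proposition \ref{levi}, $V$ belongs to a finite list and $H_*(R,E_f)\ne0$. By (H1), $f(x)\in\sigma(x)+\sigma(x|_{\wedge R})$ for $x\in R$, so $f$ lies in a bounded set. Finally, exactness of a finite complex of Banach spaces depending continuously on a parameter is an open condition \cite[Theorem 2.1]{T}, so $Sp(L,E)$ is closed.
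\end{proof}

\begin{thm}[Projection property]\label{proj}
If $K$ is a subideal of $L$, then $Sp(K,E)=Sp(L,E)|_K$. In particular, taking $K=0$, the set $Sp(L,E)$ is not empty.
\end{thm}
\begin{proof}
We begin with the orbit argument of \cite{BL}. Let $I$ be an ideal, $V\otimes\C(\lambda)\in Sp(I,E)$ and $x\in L$. The automorphisms $e^{z\ad x}$ of $I$ are implemented on $E$ by $e^{zx}$, so they preserve $Sp(I,E)$. By Theorem \ref{compact}, the entire function $z\mapsto\lambda(e^{z\ad x}y)$ is bounded for each $y\in I$, and hence constant. Thus
\begin{equation}\label{inv}
\lambda([L,I])=0.
\end{equation}
In particular, each element of $Sp(R,E)$ extends uniquely to a character of $L$.

After refining the chain from $K$ to $L$, it suffices to treat an ideal $I$ such that $L/I$ is simple or one dimensional. If $L/I$ is simple, then $R$ is also the radical of $I$. By Proposition \ref{levi}, both spectra are obtained by decomposing the same spaces $H_*(R,E_\lambda)$, $\lambda\in Sp(R,E)$, under $L/R$ and under $I/R$ respectively. This gives the assertion.

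Let now $L=I\oplus\C x$. Then $L/R=I/(I\cap R)$, so simple $L$-modules restrict to simple $I$-modules, and (H2) gives $Sp(L,E)|_I\subseteq Sp(I,E)$. Conversely, let $V\otimes\C(\lambda)\in Sp(I,E)$. By \eqref{inv}, every linear extension of $\lambda$ to $L$ is a character. Let $f$ be the extension with $f(x)=0$, and let $\theta$ be the action of $x$ on the complex $(C,d)=E_f\otimes V^*\otimes\wedge I$. By (H2), it is enough to find $\mu\in\C$ such that $\theta-\mu$ is not onto on $H_*(C)$.

We argue as in \cite{Sl}. Choose $q$ with $H_q(C)\neq0$, and let $Z$ be the Banach space of $q$-cycles. As $d\colon C_{q+1}\to Z$ is not onto, $d^*$ is not bounded below. So it has a non-zero kernel in $\ell^\infty(Z^*)/c_0(Z^*)$. This kernel is closed and invariant under $\theta^*$, which therefore has an approximate eigenvalue $\mu$ on it. We obtain unit vectors $\phi_k\in Z^*$ with $d^*\phi_k\to0$ and $(\theta^*-\mu)\phi_k\to0$. Hence $dC_{q+1}+(\theta-\mu)Z\neq Z$.
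\end{proof}

For $x\in L$, let $Sp_x(L,E)\subseteq\C$ be the set of eigenvalues of $x$ on the modules in $Sp(L,E)$. For solvable $L$ it is $\{f(x):f\in Sp(L,E)\}$.

\begin{thm}\label{hull}
Let $x\in L$, and let $\alpha_1,\dots,\alpha_m$ be the eigenvalues of $\ad x$ on $R$, with multiplicities. Then
$$
\conv Sp_x(L,E)=\conv\sigma(x)+[0,\alpha_1]+\dots+[0,\alpha_m].
$$
\end{thm}
\begin{proof}
We first reduce to the solvable algebra $P=R+\C x$. If $x\in R$, this is immediate from Theorem \ref{proj}. Otherwise, by (H2) and \eqref{inv}, the elements of $Sp(P,E)$ are the functionals $g$ which agree on $R$ with a character $f$ of $L$ such that $x-(g(x)-f(x))$ is not bijective on $H_*(R,E_f)$. By Proposition \ref{levi}, this means that $g(x)$ is an eigenvalue of $x$ on some $V\otimes\C(f)\in Sp(L,E)$. So $Sp_x(L,E)=Sp_x(P,E)$, and the eigenvalues of $\ad x$ on $P$ are the $\alpha_j$ and $0$.

Assume then that $L$ is solvable. The inclusion $\subseteq$ follows from (H1), as in \cite{Bo1}. Since $x$ may be replaced by $e^{i\vartheta}x$, it remains to find $f\in Sp(L,E)$ with
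\begin{equation}\label{top}
\re f(x)=\max\re\sigma(x)+\sum_j\max(\re\alpha_j,0).
\end{equation}

If $K\subseteq L$ is a subalgebra and $y\in K$ is ad-nilpotent on $K$, then $\C y+K^2$ is a nilpotent ideal of $K$, so $\C y$ is a subideal of $K$. By Theorem \ref{proj},
\begin{equation}\label{nil}
Sp_y(K,E)=\sigma(y).
\end{equation}
In particular, $\sigma(y)=\{0\}$ for $y\in L^2$.

Order $\C$ lexicographically, first by real and then by imaginary part. Write $L=L_-\oplus L_0\oplus L_+$, according as the generalized eigenvalues of $\ad x$ are negative, zero or positive. Then $L_0$ is a subalgebra containing $x$, and $L_\pm\subseteq L^2$ are $L_0$-modules. Let $\lambda$ be the largest element of $\sigma(x)$. By \eqref{nil} there is $g\in Sp(L_0,E)$ with $g(x)=\lambda$. Put $\delta(y)=\operatorname{tr}(\ad y|_{L_+})$ for $y\in L_0$. Elements of $L_0\cap L^2$ are ad-nilpotent, so $\delta$ vanishes on them, and so does $g$, by \eqref{nil}. Hence $g+\delta$ extends to a character $f$ of $L$, and $f$ satisfies \eqref{top}.

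Let $k=\dim L_+$. As a graded $L_0$-module, $\wedge(L/L_0)=\wedge^kL_+\oplus W$, where $\wedge^kL_+=\C(\delta)$ and every eigenvalue of $x$ on $W$ is smaller than $\delta(x)$. So the spectrum of $x$ on $E_f\otimes W\otimes\wedge L_0$ consists of lexicographically negative numbers, and $H_*(L_0,E_f\otimes W)=0$ by (H1). The first term of the spectral sequence of $L_0\subseteq L$ is therefore concentrated in the column $p=k$, where it equals $H_*(L_0,E_g)\ne0$. Thus $f\in Sp(L,E)$.
\end{proof}

\begin{thm}\label{iff}
Let $L$ be solvable and let $K$ be a subalgebra. Then $Sp(K,E)=Sp(L,E)|_K$ if and only if $K$ is a subideal of $L$.
\end{thm}
\begin{proof}
Suppose that the equality holds, and let $x\in K$. Apply Theorem \ref{hull} to $K$ and to $L$, and compare the largest real parts. We find that $\ad x$ has no eigenvalue with positive real part on $L/K$. This is true for all multiples of $x$, so $K$ acts nilpotently on $L/K$.

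Take a chain of ideals $0=I_0\subset\dots\subset I_n=L$ with $\dim I_j=j$, and put $K_j=K+I_j$. As $\dim K_{j+1}/K_j\le1$, nilpotence gives $[K,K_{j+1}]\subseteq K_j$. Also $[I_j,K_{j+1}]\subseteq I_j$. So $K_j$ is an ideal of $K_{j+1}$, and $K$ is a subideal. The converse is Theorem \ref{proj}.
\end{proof}

\section{Fundamental properties in arbitrary dimension}

For a finite set $M$ in a normed algebra, $M^n$ is the set of products of $n$ elements of $M$, and $\|M^n\|$ is the largest of their norms. The joint spectral radius \cite{RS} is
$$
r(M)=\lim_n\|M^n\|^{1/n}=\inf_n\|M^n\|^{1/n}.
$$

\begin{thm}[Spectral radius formula]\label{main}
Let $L\subseteq\mathcal L(E)$ be a solvable Lie algebra of any dimension. Then $\Delta(L,E)$ is not empty, and for every non-empty finite set $M\subset A(L)$,
$$
r(M)=\max\{|f(a)|: f\in\Delta(L,E),\ a\in M\}.
$$
\end{thm}

We need two propositions. The first is due to Lichtman \cite{Li}; we include a proof.

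\begin{pro}\label{growth}
Let $Y$ be a finite subset of a unital complex algebra which generates a solvable Lie algebra. Let $\gamma(n)$ be the dimension of the span of the products of at most $n$ elements of $Y$. Then $\log\gamma(n)=o(n)$.
\end{pro}
\begin{proof}
Write $h_V(t)=\sum_n t^n\dim V_n$ for a graded space $V$. By passing to a free solvable Lie algebra, it suffices to prove that $h_{U(G)}(t)<\infty$ for $0<t<1$ whenever $G$ is a graded solvable Lie algebra generated by a finite set $Y$ in degree one. We use induction on the derived length, the case $G=0$ being trivial.

Let $I$ be the last non-zero term of the derived series, and $V$ a graded complement of $I$. Let $I'$ be the $U(G/I)$-submodule of $I$ generated by the $I$-components of the elements of $Y$ and of $[V,V]$. Then $V+I'$ is a subalgebra containing $Y$, so $I'=I$. Hence $h_V\le h_{U(G/I)}$ and $h_I\le h_{U(G/I)}\,(|Y|t+h_V^2)$. So $h_G(t)<\infty$. By the Poincar\'e--Birkhoff--Witt theorem, $h_{U(G)}(t)=\prod_n(1-t^n)^{-\dim G_n}<\infty$.
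\end{proof}

The next proposition is the main step. We shall see that a large product containing many factors $b$ would produce a matrix of exponentially large rank, which Proposition \ref{growth} forbids.

\begin{pro}\label{key}
Let $B$ be a Banach algebra with a unit of norm one, and $L\subseteq B$ a finitely generated solvable Lie algebra. Let $b$ be a quasinilpotent element of an abelian ideal $I$ of $L$. If $X$ is a finite subset of the closed unit ball of the unital algebra generated by $L$, then $r(X\cup\{\tau b\})\le1$ for every $\tau\ge1$.
\end{pro}
\begin{proof}
We may assume that $\|b\|\le1$. Choose a finite generating set $Y$ of $L$ which contains $b$ and lies in the unit ball. We claim that for each $T\ge1$ there is a constant $C_T$ such that
\begin{equation}\label{est}
\|b^{\beta_0}y_1b^{\beta_1}\cdots y_nb^{\beta_n}\|\le C_T\,3^n\,T^{-|\beta|}
\end{equation}
for all $n\ge0$, $y_j\in Y$ and $\beta\in\mathbb Z_{\ge0}^{n+1}$. Here $|\beta|=\sum\beta_j$.

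\emph{Step 1: commuting variables.} Fix $y_1,\dots,y_n\in Y$ and complex numbers $t_1,\dots,t_n$ of modulus one. We work in $B[z]/(z^{n+1})$, normed by the sum of the norms of the coefficients. Put
$$
g_j=\exp(zt_jy_j),\qquad h_j=g_1\cdots g_j,\qquad b_j=h_jbh_j^{-1},
$$
with $h_0=1$. Then $\|g_j\|\le e$. The coefficients of $b_0,\dots,b_n$ lie in $I$, so these elements commute. We have
$$
W_\beta:=b^{\beta_0}g_1b^{\beta_1}\cdots g_nb^{\beta_n}=b_0^{\beta_0}\cdots b_n^{\beta_n}h_n,
\qquad \|W_\beta\|\le e^n\prod_j\|b^{\beta_j}\|.
$$
For $Q\subseteq\{0,\dots,n\}$ let $b_Q=\prod_{j\in Q}b_j$. Each coefficient of $b_Q$ is a linear combination of products of at most $2n+1$ elements of $Y$. So the $b_Q$ span a space of dimension at most $D_n=(n+1)\gamma(2n+1)$.

\emph{Step 2: an extremal exponent.} Put $\mu_k=(2T)^k/(k+1)$ and $\mu(\beta)=\prod_j\mu_{\beta_j}$. Then $\mu_0=1$, $\mu_k\ge T^k$, and
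$$
\frac{\mu_k^2}{\mu_{k-1}\mu_{k+1}}=1-\frac1{(k+1)^2}\qquad(k\ge1).
$$
Since $b$ is quasinilpotent, $\mu_k\|b^k\|\to0$. Choose $\kappa\ge1$ such that $\mu_k\|b^k\|\le1$ for $k>\kappa$, and put
$$
C=\max_k\mu_k\|b^k\|\ge1,\qquad \theta=1-(\kappa+1)^{-2}<1.
$$
These constants depend only on $b$ and $T$.

The function $\mu(\beta)\|W_\beta\|$ is positive at $\beta=0$ and tends to zero as $|\beta|\to\infty$. Let it attain its maximum at $\alpha$, and let $J=\{j:1\le\alpha_j\le\kappa\}$. Then, for all $\beta$,
\begin{equation}\label{max}
T^{|\beta|}\|W_\beta\|\le\mu(\alpha)\|W_\alpha\|\le e^nC^{|J|}.
\end{equation}

\emph{Step 3: the size of $J$.} Take a functional $\phi$ of norm one with $\phi(W_\alpha)=\|W_\alpha\|$. For $P,Q\subseteq J$, with indicator vectors $1_P$ and $1_Q$, define
$$
m_{PQ}=\frac{\phi(W_{\alpha-1_P+1_Q})}{\phi(W_\alpha)}=\frac{\phi(b_QW_{\alpha-1_P})}{\phi(W_\alpha)}.
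$$
The column indexed by $Q$ depends linearly on $b_Q$, so this matrix has rank at most $D_n$. Its diagonal entries are $1$, and the maximality of $\alpha$ gives
$$
|m_{PQ}|\le\prod_{j\in P\setminus Q}\frac{\mu_{\alpha_j}}{\mu_{\alpha_j-1}}\prod_{j\in Q\setminus P}\frac{\mu_{\alpha_j}}{\mu_{\alpha_j+1}}.
$$
Put $d_P=\prod_{j\in P}(\mu_{\alpha_j+1}/\mu_{\alpha_j-1})^{1/2}$ and $m'_{PQ}=d_P^{-1}m_{PQ}d_Q$. The matrix $m'$ has the same rank and diagonal as $m$, and $|m'_{PQ}|^2\le\theta^{|P\triangle Q|}$. The Cauchy--Schwarz inequality for singular values gives the familiar bound
$$
\operatorname{rank}m'\ge\frac{|\operatorname{tr}m'|^2}{\sum_{P,Q}|m'_{PQ}|^2}
\ge\frac{4^{|J|}}{2^{|J|}(1+\theta)^{|J|}}=\Bigl(\frac2{1+\theta}\Bigr)^{|J|}.
$$
Thus $|J|\le\log D_n/\log(2/(1+\theta))$. By Proposition \ref{growth} this is $o(n)$, uniformly in the $y_j$ and $t_j$. Now \eqref{max} gives $\|W_\beta\|\le C_T3^nT^{-|\beta|}$.

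The product in \eqref{est} is the coefficient of $t_1\cdots t_nz^n$ in $W_\beta$. Cauchy's estimate on the torus $|t_j|=1$ proves \eqref{est}.

\emph{Step 4: conclusion.} Let $w$ be a product of $\ell$ factors, of which $k$ are equal to $b$ and the others are taken from $X$. Expand the elements of $X$ as linear combinations of products of elements of $Y$. By \eqref{est} there is $C_X\ge1$, independent of $T$, such that $\|w\|\le C_TC_X^\ell T^{-k}$. Also $\|w\|\le1$.

Given $\varepsilon>0$, take $T=\tau C_X^{1/\varepsilon}$. If $k\ge\varepsilon\ell$, then $\tau^k\|w\|\le C_T$. If $k<\varepsilon\ell$, then $\tau^k\|w\|\le\tau^{\varepsilon\ell}$. So $r(X\cup\{\tau b\})\le\tau^\varepsilon$, and we let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $f\in\Delta(L,E)$ and $a\in M$, then $|f(a)|\le r(a)\le r(M)$. We have to find $f$ and $a$ for which equality holds. We cannot divide by the closed ideal generated by $L^2$ without further argument, because that ideal need not be radical (Theorem \ref{counter}). Instead we change the norm.

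Suppose first that $L$ is finitely generated. Let $X$ be a finite subset of the closed unit ball of $A=A(L)$ which generates $A$. We shall find a unital homomorphism $\chi\colon A\to\C$ such that
\begin{equation}\label{chi}
\max_{x\in X}|\chi(x)|\le1,\qquad\max_{a\in M}|\chi(a)|\ge r(M).
\end{equation}
Let $\mathcal S$ be the set of submultiplicative seminorms $q$ on $A$ such that $q(1)=1$, $q\le1$ on $X$, and
$$
\max_{w\in M^n}q(w)\ge r(M)^n\qquad\text{for all }n.
$$
Here $r(M)$ always refers to the operator norm. The set $\mathcal S$ contains the operator norm, and it is compact for pointwise convergence because $X$ generates $A$. By compactness and Zorn's lemma, there is $q\in\mathcal S$ whose kernel is maximal among the kernels of the members of $\mathcal S$. Let $B$ be the completion of $A/\ker q$, and $\overline L$ the image of $L$ in $B$.

\emph{No abelian ideal of $\overline L$ contains a non-zero quasinilpotent element.} Indeed, suppose that the image of $b\in L$ is quasinilpotent and lies in such an ideal. Let $\tau\ge1$ and $c=1+1/\tau$. By Proposition \ref{key}, the unital semigroup $\Gamma$ generated by $c^{-1}X$ and $c^{-1}\tau b$ is $q$-bounded. Following \cite{RS}, put
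$$
|v|=\sup_{w\in\Gamma}q(wv),\qquad q_\tau(u)=\sup\{|uv|:v\in A,\ |v|\le1\}.
$$
Then $q_\tau$ is a submultiplicative seminorm equivalent to $q$, with $q_\tau(1)=1$, $q_\tau\le c$ on $X$, and $q_\tau(b)\le c/\tau$. Equivalent seminorms give the same joint spectral radius, so $\max_{M^n}q_\tau\ge r(M)^n$ for all $n$. Any cluster point of $q_\tau$ as $\tau\to\infty$ therefore lies in $\mathcal S$, and it vanishes on $\ker q$ and at $b$. By maximality, $q(b)=0$.

Now recall the Kleinecke--Shirokov theorem \cite{K}: in a Banach algebra, if $[u,v]$ commutes with $u$, then $[u,v]$ is quasinilpotent. Let $I$ be the last non-zero term of the derived series of $\overline L$, if $\overline L\neq0$. For $u\in I$ and $v\in\overline L$, the element $[u,v]\in I$ is quasinilpotent, hence zero. So $I$ is central. If $\overline L$ were not abelian, $I$ would be spanned by commutators. Being central, these would be quasinilpotent, hence zero, which is absurd.

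Thus $B$ is commutative. In a commutative Banach algebra, the joint spectral radius of a finite set is the largest spectral radius of its elements. So some $a\in M$ has spectral radius at least $r(M)$ in $B$, and Gelfand's theory provides $\chi$ satisfying \eqref{chi}.

Finally, let $L$ be arbitrary. For each finite subset $F$ of the closed unit ball of $A(L)$, choose a finitely generated subalgebra $L_F\subseteq L$ with $F\cup M\subset A(L_F)$. Apply the above to $L_F$, with $X\supseteq F$, to obtain $\chi_F$. Each $u\in A(L)$ satisfies $|\chi_F(u)|\le\|u\|$ for all sufficiently large $F$. The pointwise limit of $\chi_F$ along an ultrafilter refining the order filter is therefore a contractive unital homomorphism $f\colon A(L)\to\C$. It satisfies $\max_{a\in M}|f(a)|\ge r(M)$.
\end{proof}

\begin{thm}[Projection and spectral mapping properties]\label{smt}
Let $L\subseteq\mathcal L(E)$ be a solvable Lie algebra of any dimension. For every subalgebra $K$ and every $a\in A(L)$,
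$$
\Delta(K,E)=\bigl(\Delta(L,E)|_K\bigr)^\wedge,\qquad
\sigma(a)^\wedge=\{f(a):f\in\Delta(L,E)\}^\wedge .
$$
\end{thm}
\begin{proof}
Let $p$ be a polynomial and $x_1,\dots,x_k\in K$. By Theorem \ref{main}, the maxima of $|p(f(x_1),\dots,f(x_k))|$ over $\Delta(K,E)$ and over $\Delta(L,E)$ both equal $r(p(x_1,\dots,x_k))$, in whatever order the monomials are written. So $\Delta(K,E)$ and $\Delta(L,E)|_K$ have the same hull, and the former is its own hull. Similarly, for $p$ in one variable, $\max_{\sigma(a)}|p|=r(p(a))=\max_f|p(f(a))|$.
\end{proof}

\section{Some consequences}

Our first consequence frees the quasinilpotence result of \cite{BL} from any restriction on the dimension.

\begin{pro}
Let $L\subseteq\mathcal L(E)$ be a solvable Lie algebra. The spectral radius is a submultiplicative seminorm on $A(L)$. The quasinilpotent elements of $A(L)$ form a two-sided ideal, which contains $L^2$. If $L$ is generated by quasinilpotent operators, then every polynomial without constant term in elements of $L$ is quasinilpotent.
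\end{pro}
\begin{proof}
By Theorem \ref{main}, $r(a)=\max|f(a)|$, where $f$ runs over a fixed set of homomorphisms $A(L)\to\C$.
\end{proof}

Next we compare the two spectra where both are defined. Up to convex hulls, they differ by a term which depends on $L$ alone.

\begin{pro}
Let $L\subseteq\mathcal L(E)$ be solvable of finite dimension $n$, and let $\alpha_1,\dots,\alpha_n\in L^*$ be the weights of the adjoint representation. Then
$$
\conv Sp(L,E)=\conv\Delta(L,E)+[0,\alpha_1]+\dots+[0,\alpha_n].
$$
\end{pro}
\begin{proof}
By Theorems \ref{hull} and \ref{smt}, each real linear functional $f\mapsto\re f(x)$ has the same maximum on both sides.
\end{proof}

In particular, the diameter of $Sp(L,E)$ is at least that of $\sum_j[0,\alpha_j]$. Together with Theorem \ref{iff}, this makes precise the two nilpotency criteria of \cite{Be2}. In the example of \cite[Section 2]{BL} one has $\sigma(a)=\{\pm\frac12\}$ and the non-zero root takes the value $-1$ at $a$. The formula gives the segment $[-\frac32,\frac12]$, whose endpoints are the two values found there.

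It is natural to ask whether Theorem \ref{main} extends to the closure of $A(L)$, as it does for single elements in the cases covered by Turovskii's theorem. It does not. The construction below is modelled on Kakutani's weighted shift, which is a limit of nilpotent operators without being quasinilpotent.

\begin{thm}\label{counter}
There are a Banach space $E$, a Lie algebra $L\subseteq\mathcal L(E)$ with two generators and with $L^2$ abelian, an element $c\in L^2$, and an operator $T$ in the closure of $A(L)$, such that $r(Tc)>0$. Thus the closure of $A(L)$ is not commutative modulo its Jacobson radical.
\end{thm}
\begin{proof}
\emph{Step 1: a graded algebra.} For $m\ge0$, $s\in\C$ and $\omega\in\C^m$, let $V(s,\omega)$ have a basis $e_P$ indexed by the subsets $P\subseteq\{1,\dots,m\}$. Put $\omega_P=\sum_{i\in P}\omega_i$, and let the free algebra on $x,b$ act by
$$
xe_P=(s+\omega_P)e_P,\qquad be_P=\sum_{i\notin P}e_{P\cup\{i\}}.
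$$
Here $b$ is a sum of commuting operators $b_i$ with $[x,b_i]=\omega_ib_i$, so the elements $(\ad x)^kb$ commute.

Let $U$ be the quotient of the free algebra by the common annihilator of these modules. Multiplying $x$ and $b$ by $z\ne0$ turns $V(s,\omega)$ into a module isomorphic to $V(zs,z\omega)$, so $U$ is graded by total degree. The Lie algebra $L\subset U$ generated by $x$ and $b$ has $L^2$ abelian, and $[x,b]\neq0$.

Let $\Phi_{s,\omega}(u)$ be the coefficient of $e_{\{1,\dots,m\}}$ in $ue_\emptyset$. Every non-zero matrix coefficient of every $V(s,\omega)$ is a functional of this form, so these functionals separate the points of $U$.

\emph{Step 2: for each $N$ there is a homogeneous $a\in U$, of degree greater than $N$, such that $u\otimes v\mapsto uav$ is injective on $U_{\le N}\otimes U_{\le N}$.} Consider a triple $(s,\omega,j)$ with $1\le j\le m$. If $a$ acts on $V(s,\omega)$ as the matrix unit taking $e_{\{1,\dots,j-1\}}$ to $e_{\{1,\dots,j\}}$, then
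$$
\Phi_{s,\omega}(uav)=\Phi_{s+\omega_1+\dots+\omega_j,\,(\omega_{j+1},\dots,\omega_m)}(u)\;\Phi_{s,\,(\omega_1,\dots,\omega_{j-1})}(v).
$$
Every product of two functionals $\Phi$ occurs on the right for some triple. So we can choose finitely many triples whose right hand sides form a basis of the dual of $U_{\le N}\otimes U_{\le N}$. This is an open condition. We may therefore assume that the coordinates of all the chosen pairs $(s,\omega)$, taken together, are algebraically independent over $\mathbb Q$.

For a homogeneous polynomial $G(\xi,\eta)=\sum_kc_k\xi^k\eta^{d-1-k}$, the element $a=\sum_kc_kx^kbx^{d-1-k}$ acts by
$$
ae_P=\sum_{i\notin P}G(s+\omega_P+\omega_i,\,s+\omega_P)\,e_{P\cup\{i\}}.
$$
The ratios $\omega_i/(s+\omega_P)$ are distinct as the triple, $P$ and $i\notin P$ vary. For all large $d$, Lagrange interpolation thus gives $G$ such that $a$ acts as the required matrix unit for each chosen triple. This $a$ has the stated property.

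\emph{Step 3: the induction.} We construct homogeneous elements $a_k$, increasing integers $N_k$, and functionals $\psi_k$ on $U$ vanishing outside degree $N_k$, such that $\deg a_k>2N_k$ and
\begin{enumerate}
\item[(i)] $|\psi_k(w)|\le1$ for every word $w$ in $x,b,a_0,\dots,a_{k-1}$;
\item[(ii)] $|\psi_k(Y_k)|\ge2^{k+2}$, where $T_k=\sum_{j<k}2^{-j}a_j$ and $Y_k=\sum_{n\ge0}c(T_kc)^n$.
\end{enumerate}
The formal series $Y_k$ has finitely many terms in each degree. To start, take $N_0=2$, a functional $\psi_0$ satisfying (i) with $\psi_0([x,b])\ne0$, and the multiple $c$ of $[x,b]$ for which $\psi_0(c)=4$.

Given $\psi_k$, apply Step 2 with $N=2N_k$ to obtain $a$ of degree $d>2N_k$. Put $N_{k+1}=d+2N_k$. By injectivity, there is a functional $\psi$, vanishing outside degree $N_{k+1}$, with
$$
\psi(uav)=\psi_k(u)\psi_k(v)\qquad(u,v\in U).
$$
Put $a_k=\Omega a$ and $\psi_{k+1}=\psi/\Omega$, with $\Omega>0$ large. Words containing $a_k$ at least twice have degree at least $2d>N_{k+1}$, so $\psi_{k+1}$ vanishes on them. On words containing $a_k$ once, $|\psi_{k+1}|\le1$ by (i). Among the words without $a_k$, only finitely many have degree $N_{k+1}$, so (i) holds for large $\Omega$. In the same way,
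$$
\psi_{k+1}(Y_{k+1})=\Omega^{-1}\psi(Y_k)+2^{-k}\psi_k(Y_k)^2.
$$
The last term has modulus at least $2^{k+4}$, so (ii) also holds for large $\Omega$.

\emph{Step 4: the norm.} Let $\|u\|$ be the infimum of $\sum|c_w|$ over all finite expansions $u=\sum c_ww$ in words in $x,b,a_0,a_1,\dots$, the empty word included. This is a submultiplicative seminorm. The functional $\psi_k$ vanishes on words containing some $a_j$ with $j\ge k$, so (i) gives $|\psi_k(u)|\le\|u\|$.

Let $E$ be the Hausdorff completion of $U$. It is a unital Banach algebra, which acts isometrically on itself by left multiplication, and it is the closed algebra generated by the image of $L$. Put $T=\sum_j2^{-j}a_j\in E$. If $r(Tc)=0$, then $Y=\sum_nc(Tc)^n$ converges in $E$, and
$$
\|Y\|\ge|\psi_k(Y)|=|\psi_k(Y_k)|\ge2^{k+2}
$$
for every $k$. This is impossible. So the commutator $c$ is not in the radical.
\end{proof}

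\begin{rema}\rm
The hulls in Theorem \ref{smt} cannot be removed by choosing another spectrum. Let $u$ be the bilateral shift on $\ell^2(\mathbb Z)$, let $b$ be the matrix unit $e_0\mapsto e_1$, and put $x=u-b$. Let $I$ be the space of operators which vanish on $\ell^2(\mathbb Z_{\ge1})$ and have range in it. Then $L=\C x\oplus I$ is a Lie algebra with $L^2$ abelian, and $b\in I$. The spectrum of $x$ is the closed unit disc, that of $x+b$ is the unit circle, and $\sigma(b)=\{0\}$. Hence no set $\Sigma\subseteq L^*$ satisfies $\sigma(y)=\{f(y):f\in\Sigma\}$ for all $y\in L$.
\end{rema}

\begin{rema}\rm
We leave two questions open. For non-solvable $L$ of finite dimension, some subalgebras which are not subideals have the projection property, for instance the Cartan subalgebras of a semisimple algebra, and we have not classified them. For solvable $L$ of infinite dimension, we have not decided whether there is a compact spectrum which extends Taylor's and has the exact projection property for ideals.
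\end{rema}

\end{document}
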